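\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[The growth of the Bartholdi--Reznykov machine]{A short proof of the
  irrational growth degree of the Bartholdi--Reznykov machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi and Reznykov found a three-state Mealy machine whose
  semigroup grows like $\ell^\alpha$, where
  $\alpha=1+\log2/\log\frac{1+\sqrt5}2$. We give a short proof of their
  theorem, with slightly better constants. We sort the elements of the
  semigroup by their images, and need neither a presentation nor a
  normal form.
\end{abstract}

\maketitle

\section{Introduction}
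A finite automaton describes a semigroup by telling how its generators
act. From such a description it is easy to compute with elements, but it
may be hard to count them. The usual way of counting is to pass first to
generators and relations, and then to a normal form. In the example
treated here, it is much quicker to stay with the action.

The quantity to be estimated is the growth function $\gamma(\ell)$, which
counts the elements of word length at most $\ell$. Its degree
$\limsup\log\gamma(\ell)/\log\ell$ is the \emph{Gelfand--Kirillov
dimension}. For semigroups, the finite values of this dimension are $0$,
$1$ and all real numbers $\ge2$, by theorems of Bergman and Warfield;
see~\cite{KL,W}. Greenfeld, Leemann, Moreira and Zelmanov~\cite{GLMZ}
have recently realized a wide range of growth functions by just-infinite
semigroups that satisfy a law. Unusual growth also occurs, without being
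built in, for very small automata~\cite{BRS,RS}.

Bartholdi and Reznykov~\cite{BR} showed that the automaton $I$ of
Figure~\ref{fig:I} generates a semigroup $F$ of irrational dimension.
Their proof, the only one we know of, finds an infinite family of
relations, derives a rewriting system with ten types of rules, shows that
it terminates, and separates the resulting normal forms by a case
analysis.

\begin{figure}[ht]
  \[\xymatrix@C=5pc{
    *++[o][F]{f}\ar@(ul,ur)[]^{1\to0}\ar[r]^{0\to0} &
    *++[o][F]{s}\ar[r]^{0\to1}_{1\to0} &
    *++[o][F]{e}\ar@(ul,ur)[]^{0\to0,\ 1\to1}
  }\]
  \caption{The automaton $I$}\label{fig:I}
\end{figure}

Our purpose is to replace these steps by a direct count. Let $\varphi$ be
the golden ratio. The semigroup acts on $\Z$, and the image of each
element is a residue class modulo some $2^n$. Each of the $2^n$ classes
is the image of about $\varphi^n$ elements, and these have length about
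$\varphi^n$. A ball of radius about $\varphi^n$ therefore has about
$(2\varphi)^n$ elements.

Several ingredients come from~\cite{BR}: the binary coding of the
integers, the Fibonacci words, the shape of the recursion~\eqref{eq:T}
(used there to prove the law $g^6=g^4$), and the fact that images are
cylinders (observed there as a consequence of the normal form). Lifting
words by a substitution is a standard device for self-similar groups, as
in Lysenok's work~\cite{L}. What we add is a direct count of the elements
with a given image, and the use of suffixes of shortest words to bound
the growth from both sides. The results of~\cite{BR} on presentations,
identities and ideals are not treated here.

\subsection{Plan}
Section~\ref{sec:main} states the theorem, and the two propositions on
which it rests, in terms of the action on $\Z$. Definitions are collected
in Section~\ref{sec:def}. Section~\ref{sec:F} sets up the recursion, and
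Section~\ref{sec:proofs} contains the proofs. No result of the cited
papers is used.

\subsection{Notation}
Transformations act on the right, so $x^{gh}=(x^g)^h$, and the image of
$gh$ is contained in that of $h$. We write $\im g$ for the image of $g$,
and $e$ for the identity. We put $X=\{0,1\}$; the set of finite words
over $X$ is $X^*$, the empty word is $\varnothing$, and $|v|$ is the
length of $v$. Finally $\varphi=(1+\sqrt5)/2$, and
$\Phi_1,\Phi_2,\Phi_3,\ldots=1,1,2,\ldots$ are the Fibonacci numbers.

\section{Main results}\label{sec:main}
\subsection{The semigroup}
Define $s,f\colon\Z\to\Z$ as follows. The map $s$ exchanges $2y$ and
$2y+1$ for all $y\in\Z$. The map $f$ sends $0$ to $-1$ and, for
$x=2^ny$ with $y$ odd,
\begin{equation}\label{eq:Z}
  x^f=\begin{cases}
    x+3\cdot2^n-1&\text{if }y\equiv1\pmod4,\\
    x-2^n-1&\text{if }y\equiv3\pmod4.
  \end{cases}
\end{equation}
Let $F$ be the semigroup generated by $s$ and $f$. It contains $e=s^2$.

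\subsection{Growth}
\begin{thm}\label{thm:growth}
  Let $\alpha=1+\log2/\log\varphi\approx2.4404$. The growth function of
  $F$ satisfies
  \[
  \gamma(\ell)\ge\frac{\ell^\alpha}{4\sqrt5\,\varphi}\quad(\ell\ge0),
  \qquad\qquad
  \gamma(\ell)\le\frac{13}{12}\,\ell^\alpha\quad(\ell\ge3).
  \]
  In particular, $F$ has Gelfand--Kirillov dimension $\alpha$.
\end{thm}

The number $\alpha$ is irrational because no positive power of $\varphi$
is rational. Our constants are $\approx0.069$ and $\approx1.083$, so the
theorem implies the bounds
$C\ell^\alpha\le\gamma(\ell)\le D\ell^\alpha$ with the constants
of~\cite{BR},
\[
D=\frac{2\sqrt5^{\,\alpha}}{\sqrt5\,\varphi^2(2\varphi-1)}\approx1.089,
\qquad C=\frac{D}{(2\varphi)^\alpha}\approx0.062.
\]
The condition $\ell\ge3$, which is not mentioned there, is necessary.
Indeed $e,s,f,sf,fs,f^2$ send $0$ to $0,1,-1,3,-2,-3$, so that
$\gamma(0)=1$, $\gamma(1)=3$ and $\gamma(2)=6>2^\alpha D\approx5.91$. Of
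course $\gamma(\ell)\le3\ell^\alpha$ holds for all $\ell\ge1$.

\subsection{Images}
For $v=v_1\cdots v_n\in X^*$, let $F_v$ be the set of elements of $F$
whose image is the residue class of $\sum_k(1-v_k)2^{k-1}$ modulo $2^n$.
Put
\[
m(v)=\Phi_{n+3}-2+\sum_{k=1}^nv_k\Phi_k,
\qquad\text{so that}\qquad m(v1)=m(v)+\Phi_{n+3}.
\]

\begin{prop}\label{prop:count}
  The sets $F_v$ partition $F$, and $\#F_v=2\Phi_{|v|+3}-2$.
\end{prop}

\begin{prop}\label{prop:norm}
  Every element of $F_v$ has norm at least $m(v)$. Every integer $j$
  with $m(v)\le j<m(v1)$ is the norm of an element of $F_v$.
\end{prop}

\section{Definitions}\label{sec:def}
\subsection{Action}
An arrow from $q$ to $r$ labelled $i\to o$ in a Mealy machine means that
$(ix)^q=o\,x^r$ for every finite or infinite word $x$. In $I$, the state
$e$ therefore acts as the identity, and
\begin{equation}\label{eq:rules}
  (0x)^s=1x,\qquad(1x)^s=0x,\qquad(0x)^f=0\,x^s,\qquad(1x)^f=0\,x^f.
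\end{equation}
The \emph{semigroup of $I$} is generated by these transformations of
$X^*$. Let $\Omega$ be the set of eventually constant infinite words over
$X$. Every finite word is a prefix of a word in $\Omega$, so we get the
same semigroup if we let the states act on $\Omega$.

\subsection{Metrics}
The \emph{norm} $\|g\|$ is the length of a shortest word in $s,f$ that
represents $g$; the empty word represents $e$. We write $\gamma(\ell)$
for the number of elements of norm at most $\ell$, and $\delta(\ell)$ for
the number of elements of norm exactly $\ell$.

\section{The automaton $I$ and the semigroup $F$}\label{sec:F}
\subsection{Action on integers}
Directly from the definitions in Section~\ref{sec:main}, we have for all
$y\in\Z$
\[
(2y+1)^s=2y,\quad(2y)^s=2y+1,\quad(2y+1)^f=2y^s+1,\quad(2y)^f=2y^f+1.
\]
Identify $\Z$ with $\Omega$ by taking $2$-adic digits and complementing
them, so that $2y+1$ becomes the word $0y$ and $2y$ becomes the word
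$1y$. The four formulas then become~\eqref{eq:rules}, which determine $s$
and $f$ letter by letter. Hence $F$ is the semigroup of $I$. From now on
it acts on $\Omega$, and $F_v=\{g\in F:\im g=v\Omega\}$.

\subsection{The Fibonacci substitution}
Let $\theta$ be the substitution $s\mapsto f$, $f\mapsto sf$. For a word
$w$ in $s,f$, put $T(w)=f\,\theta(w)$. Then, as words,
\begin{equation}\label{eq:left}
  T(sw)=f\,T(w),\qquad T(fw)=fs\,T(w).
\end{equation}
By~\eqref{eq:rules}, we have $(0x)^{\theta(q)}=0\,x^q$ for $q=s$ and for
$q=f$. Thus $(0x)^{\theta(w)}=0\,x^w$ for every word $w$, and
\begin{equation}\label{eq:T}
  (0x)^{T(w)}=0\,x^{sw},\qquad(1x)^{T(w)}=0\,x^{fw}.
\end{equation}
It follows that $T$ induces a map $F\to F$, which is \emph{injective}
because $s$ is invertible. Note also that $f^3=T(s^2)=T(e)=f$.

Take a word that contains $f$, cancel all factors $ss$, and cut the
result after each $f$. This puts it in the form
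\begin{equation}\label{eq:cut}
  s^a\,T(w)\,s^b,\qquad a,b\in\{0,1\},
\end{equation}
where $w$ is a shorter word, and $a=0$ if the original word begins with
$f$. In particular, $fF=T(F)\cup T(F)s$.

\begin{lem}\label{lem:images}
  The sets $F_v$ partition $F$. We have $F_\varnothing=\{e,s\}$ and, for
  $b\in X$,
  \[F_{bv}=\bigl(T(F_v)\cup sT(F_v)\bigr)s^b.\]
\end{lem}
\begin{proof}
  Since $\im(sg)=\im g\supseteq\im(fg)$, formula~\eqref{eq:T} gives
  \begin{equation}\label{eq:im}
    \im\bigl(s^aT(g)s^b\bigr)=\{bx:x\in\im g\}.
  \end{equation}
  The elements $e$ and $s$ have image $\Omega$, and all others have the
  form~\eqref{eq:cut}. The claims follow by induction on the norm.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{The elements with a given image}
\begin{proof}[Proof of Proposition~\ref{prop:count}]
  Put $N_n=2\Phi_{n+3}-2$. Then $N_{-2}=N_{-1}=0$, $N_0=2$, and
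  $N_{n+1}=2N_n-N_{n-2}$. We prove $\#F_v=N_n$ by induction on $n=|v|$.
  By Lemma~\ref{lem:images} and the injectivity of $T$, it is enough to
  show that $T(F_v)\cap sT(F_v)$ has $N_{n-2}$ elements.

  By~\eqref{eq:T}, the equation $sT(g)=T(g')$ says that $fg=sg'$ and
  $sg=fg'$; that is,
  \[g'=sfg\qquad\text{and}\qquad(sf)^2g=g.\]
  In that case $g$ and $g'$ have the same image, by~\eqref{eq:im}. So we
  must count the solutions of $(sf)^2g=g$ in $F_v$.

  Any solution lies in $sfF$, and so has the form $g=sT(h)s^b$. For such
  an element, \eqref{eq:left} gives
  \[(sf)^2g=s\,(fs)^2\,T(h)s^b=sT(f^2h)s^b,\]
  and the equation becomes $f^2h=h$. Since $f^3=f$, this holds exactly
  when $h\in fF$, that is, when $h=T(k)s^c$ for some $k\in F$ and
  $c\in\{0,1\}$. The solutions are thus the elements
  $sT\bigl(T(k)s^c\bigr)s^b$. By~\eqref{eq:im}, none of them lies in
  $F_v$ if $n<2$. If $v=bcu$, those in $F_v$ correspond bijectively to
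  the elements $k\in F_u$, and there are $N_{n-2}$ of these by induction.
\end{proof}

\subsection{Shortest words}
\begin{proof}[Proof of Proposition~\ref{prop:norm}]
  Let $w_\varnothing$ be the empty word, and put $w_{bv}=T(w_v)s^b$. By
  Lemma~\ref{lem:images}, the word $w_v$ represents an element of $F_v$.
  The letter $v_k$ contributes the factors $\theta^{k-1}(f)$ and
  $\theta^{k-1}(s^{v_k})$ to $w_v$, so
  \[|w_v|=\sum_{k=1}^{|v|}(\Phi_{k+1}+v_k\Phi_k)=m(v).\]

  We claim that a word representing an element of $F_v$ contains each of
  the letters $s,f$ at least as often as $w_v$ does. This is trivial for
  $v=\varnothing$. A word representing an element of $F_{bv}$ becomes
  $s^aT(w)s^b$ after cancellation, and $w$ represents an element of
  $F_v$, by~\eqref{eq:im}. By induction $w$ has at least as many of each
  letter as $w_v$, so $T(w)$ has at least as many as $T(w_v)$. This
  proves the claim, and with it the first assertion.

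  By~\eqref{eq:left}, if one word is a suffix of another, the same is
  true after applying $T$. Hence, by induction on $|v|$, the word $w_v$
  is a suffix of $w_{v1}$. Let $m(v)\le j<m(v1)$, and let $g$ be
  represented by the suffix of $w_{v1}$ of length $j$. Since $w_{v1}$ is
  a shortest word for its element, $\|g\|=j$. Our suffix ends in $w_v$,
  so $v1\Omega\subseteq\im g\subseteq v\Omega$, and $g$ lies in $F_v$ or
  in $F_{v1}$. Its norm is too small for $F_{v1}$.
\end{proof}

\subsection{Growth}
We use the equality $\varphi^{\alpha-1}=2$ throughout.

\begin{proof}[Proof of Theorem~\ref{thm:growth}, upper bound]
  \emph{Each $F_v$ has at most $\ell+1$ elements of norm at most
  $\ell$.} To see this, we may assume $m(v)\le\ell$. Choose in $F_v$ one
  element of each of the $\Phi_{|v|+3}$ norms $m(v),\dots,m(v1)-1$. At
  most $\ell+1-m(v)$ of the chosen elements have norm at most $\ell$. The
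  elements not chosen number $\Phi_{|v|+3}-2\le m(v)$, by
  Proposition~\ref{prop:count}. The sum is at most $\ell+1$.

  Let $n$ be the largest integer with $\Phi_{n+3}-2\le\ell$. Only the
  sets $F_v$ with $|v|\le n$ can contain elements of norm at most $\ell$,
  so
  \[\gamma(\ell)\le(\ell+1)\,2^{n+1}.\]
  If $\ell\ge12$, then $\varphi^{n+1}\le\ell$. For $n\le4$ this is
  because $\varphi^5<12$. For $n\ge5$ it is because
  $\varphi^{n+1}\le\Phi_{n+3}-2$, by induction from $\varphi^6<19$ and
  $\varphi^7<32$. Therefore
  $\gamma(\ell)\le(\ell+1)\ell^{\alpha-1}\le\frac{13}{12}\ell^\alpha$.

  For $3\le\ell\le11$ it suffices to count the words that contain
  neither $s^2$ nor $f^3$. Their generating series is
  $(1+t)(1+t+t^2)/(1-t^2-t^3)$, so the numbers of such words of length at
  most $\ell$ are $10,15,22,31,43,59,80,108,145$. Each of these is less
  than $\frac32\ell^2<\ell^\alpha$.
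\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}, lower bound]
  Let $u\in X^*$ be a word that does not end in $1$. The intervals
  $[m(u1^i),m(u1^{i+1}))$, $i\ge0$, cover $[m(u),\infty)$. By
  Proposition~\ref{prop:norm}, every integer $j\ge m(u)$ is therefore the
  norm of an element of $\bigcup_iF_{u1^i}$. These unions are disjoint
  for different $u$. There are $2^n$ such words $u$ of length at most
  $n$, counting $\varnothing$, and they satisfy
  \[
  m(u)\le\Phi_{n+3}+\Phi_{n+1}-3
  =\varphi^{n+2}+(-\varphi)^{-n-2}-3<\varphi^{n+2}-2.
  \]
  Hence $\delta(j)\ge1$ for all $j\ge0$, and
  \[\delta(j)\ge2^n\qquad\text{whenever }j\ge\varphi^{n+2}-2.\]

  It remains to sum these inequalities. Let $h$ be the step function on
  $(0,\infty)$ that equals $2^n$ on $[\varphi^{n+2},\varphi^{n+3})$, for
  each $n\in\Z$, and put $H(x)=\int_0^xh$. Then $h\le\delta(j)$ on
  $(j,j+1)$, so $\gamma(\ell)\ge H(\ell)$. At $x=\varphi^{n+2}$ we have
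  \[
  H(x)=\sum_{k<n}2^k\varphi^{k+1}=\frac{\varphi\,(2\varphi)^n}{\sqrt5}
  =\frac{x^\alpha}{4\sqrt5\,\varphi}.
  \]
  Between two consecutive such points, $H$ is affine and $x^\alpha$ is
  convex. Thus $H(x)\ge x^\alpha/(4\sqrt5\,\varphi)$ for all $x\ge0$.
\end{proof}

\end{document}
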